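\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{{\rm I}}
\def\HH{\mathbf{H}}
\def\eps{\varepsilon}
\def\pv{{\rm p.v.}\!\!}

\begin{document}
\title[A Hankel matrix formula]{A Hankel matrix formula for exponential functionals and diffusions in a L\'evy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential functional of a L\'evy process $\xi$ is the value at $\eps=0$ of a random function $\I_\xi(\eps)$, the Green function at the origin of the reflected diffusion in the potential $\xi$. For $\eps>0$ its Mellin transform obeys a difference equation of second order, which had been solved only for subordinators and in a few examples. With no assumption on $\xi$, we express the law of $\I_\xi(\eps)$ and the density of states of the diffusion through the resolvent of one explicit Hankel matrix. When $\xi$ has a finite mean, the complex Lyapunov exponent $\Omega$ is given by
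\[
\frac1{\Omega(\eps)}=\Big[\big(\eps+(h_{j+k})_{j,k\ge0}\big)^{-1}\Big]_{00},\qquad
h_n=\pv\int_\R\tanh^n\Big(\frac{\pi y}2\Big)\frac{\psi(y)\,dy}{2y\sinh\pi y},
\]
where $\psi$ is the characteristic exponent of $\xi$. We deduce that the density of states is analytic under a sector condition, however singular the L\'evy measure. For symmetric potentials we show that the localization length decreases with the energy and that the density of states determines the law of the potential. The formula for the law of $\I_\xi(\eps)$ extends to Markov additive processes.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\xi=(\xi_t)_{t\ge0}$ be a real L\'evy process issued from $0$. We write $\E[e^{iy\xi_t}]=e^{-t\psi(y)}$ for $y\in\R$, so that
\begin{equation}\label{LK}
-\psi(y)=\Psi(iy)=iby-\frac{\sigma^2}2y^2+\int_\R\big(e^{iyz}-1-iyz\mathbb I_{\{|z|<1\}}\big)\Pi(dz).
\end{equation}
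Our subject is a family of random variables whose first member is the exponential functional
\[
\I_\xi=\int_0^\infty e^{\xi_t}dt .
\]
One of the main reasons for studying $\I_\xi$, see the surveys \cite{BY,MS}, is the diffusion in the potential $\xi$, whose generator is
\[
\mathcal G=e^{\xi_t}\frac d{dt}\,e^{-\xi_t}\frac d{dt}.
\]
The functional $\I_\xi$ describes the solutions of $\mathcal Gu=0$. The hitting times and the spectrum of the diffusion depend on the equation $\mathcal Gu=\eps^2u$, that is, on the system
\begin{equation}\label{sys}
u_t'=\eps e^{\xi_t}v_t,\qquad v_t'=\eps e^{-\xi_t}u_t .
\end{equation}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be the solutions of \eqref{sys} which start from $(1,0)$ and $(0,1)$. For $\eps>0$ we set
\begin{equation}\label{defI}
\I_\xi(\eps)=\int_0^\infty\frac{e^{\xi_t}}{u_t^2}\,dt .
\end{equation}
This is the $\eps^2$-resolvent density at the origin of the diffusion reflected there, also known as Krein's characteristic function. It is finite for every $\xi$, and it increases to $\I_\xi$ as $\eps\downarrow0$.

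Two deterministic quantities are attached to \eqref{sys}. The first is the \emph{integrated density of states} $N(E)$. It is the limit of $n^{-1}$ times the number of eigenvalues in $[0,E]$ of $-\mathcal G$ on $[0,n]$, with a Neumann condition at $0$ and a Dirichlet condition at $n$. The second is the \emph{Lyapunov exponent}
\begin{equation}\label{defT}
\gamma(\eps)=\lim_{n\to\infty}\frac1n\log\|T_n(\eps)\|,\qquad
T_t(\eps)=\begin{pmatrix}e^{-\xi_t/2}&0\\0&e^{\xi_t/2}\end{pmatrix}\begin{pmatrix}u_t&\tilde u_t\\v_t&\tilde v_t\end{pmatrix}.
\end{equation}
For $\eps>0$, $\gamma(\eps)$ governs the quenched large deviations of the hitting times, and it is the free energy of the continuum Ising chain in the random field $d\xi/2$. For $E>0$, $\gamma(i\sqrt E)$ is the inverse localization length at energy $E$. In physics the model goes under the name of supersymmetric quantum mechanics with L\'evy disorder.

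As observed by Comtet, Texier and Tourigny \cite{CTT11}, the Mellin transform $\mathcal M(z)=\E[\I_\xi(\eps)^z]$ formally satisfies
\begin{equation}\label{diff}
\eps^2\mathcal M(z+1)-\frac{\Psi(z)}z\mathcal M(z)-\mathcal M(z-1)=0 .
\end{equation}
For $\eps=0$ this is the first order equation of Carmona, Petit and Yor \cite{CPY}, and that case is now well understood. Pardo, Patie and Savov \cite{PPS} showed, under conditions on the jumps, that the Wiener-Hopf factorization of $\Psi$ splits $\I_\xi$ into two independent factors. Patie and Savov \cite{PS} then solved the equation for all L\'evy processes by means of Bernstein-gamma functions. Both results rely on the multiplicative nature of first order equations, which is lost as soon as $\eps\neq0$.

For $\eps\ne0$ two methods have been available. The first goes back to Frisch and Lloyd \cite{FL} and Kotani \cite{Ko}. It identifies the law of \eqref{defI} with the stationary law of a Riccati equation, and it succeeds when the equation for the stationary density reduces to a differential equation. This happens for Brownian motion with drift \cite{OE,BCGL,CGG} and for certain exponentially distributed jumps \cite{CTT11,CTT13}. The second method, due to \cite{CTT11}, restricts \eqref{diff} to the integers and yields a Stieltjes continued fraction when $\xi$ is monotone. For a general two-sided process $\Psi$ exists only on the imaginary axis, so \eqref{diff} cannot be iterated. For discrete products of matrices there are also expansions over periodic words \cite{Ma,Po}, but their convergence rests on a uniform contraction. We know of no earlier formula which covers an arbitrary L\'evy potential.

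In this paper we obtain such a formula. We keep from \cite{KPS,PPS} the idea that an integrated form of the stationarity equation is easier to handle than the equation itself. Here the integration amounts to dividing by the drift $2\eps\sinh x$ of the logarithm of the Riccati process. The Fourier transform of $1/\sinh x$ is a hyperbolic tangent, and the addition formula for $\tanh$ turns the resulting convolution into a Hankel matrix. This matrix is in general neither bounded nor self-adjoint, but the inequality $\Re\psi\ge0$ is enough to invert it.

We need some notation. For $y\in\R\setminus\{0\}$ and $n\ge1$, put
\begin{equation}\label{defh}
\kappa(y)=\tanh\frac{\pi y}2,\qquad w(y)=\frac{\psi(y)}{2y\sinh\pi y},\qquad h_n=\pv\int_\R\kappa(y)^nw(y)\,dy .
\end{equation}
The principal value is taken at $0$ and is needed only for $n=1$. We shall see that it always exists and that $h_n=O(n^{-1}\log n)$. Hence $h=(h_n)_{n\ge1}$ belongs to $\ell^2=\ell^2(\{1,2,\dots\})$. We let
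\[
\HH=(h_{j+k})_{j,k\ge1}
\]
act on its maximal domain $\{a\in\ell^2:\HH a\in\ell^2\}$. We also put
\[
h_0=\frac{\sigma^2}8+\int_\R\log\cosh(z/2)\,\Pi(dz),
\]
which is finite if and only if $\E|\xi_1|<\infty$. By \eqref{tanh} below, this is the value of the principal value in \eqref{defh} for $n=0$.

\begin{theorem}\label{main}
Let $\xi$ be any L\'evy process. For $\Re\eps>0$ the operator $\eps+\HH$ has a bounded inverse. Put
\begin{equation}\label{defW}
m(\eps)=-(\eps+\HH)^{-1}h,\qquad W(\eps)=\eps+\sum_{j\ge1}h_jm_j(\eps).
\end{equation}
\begin{enumerate}
\item For $\eps>0$ and $|\Re z|<1/2$,
\begin{equation}\label{law}
\E\big[\I_\xi(\eps)^z\big]=\eps^{-z}\Big(1+\sum_{j\ge1}m_j(\eps)\Big(-i\tan\frac{\pi z}2\Big)^j\Big).
\end{equation}
\item The integrated density of states exists almost surely. At each of its continuity points $E>0$,
\begin{equation}\label{ids}
N(E)=\frac1\pi\lim_{\eta\downarrow0}\Im W(\eta+i\sqrt E).
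\end{equation}
\item Let $\Re\eps>0$. If $\E|\xi_1|=\infty$, then $\gamma(\eps)=\infty$. Otherwise $\gamma(\eps)=\Re\Omega(\eps)$, where $\Omega=h_0+W$, and
\begin{equation}\label{omega}
\frac1{\Omega(\eps)}=\Big[\big(\eps+(h_{j+k})_{j,k\ge0}\big)^{-1}\Big]_{00}
=\lim_{n\to\infty}\frac{\det(\eps\delta_{jk}+h_{j+k})_{1\le j,k\le n}}{\det(\eps\delta_{jk}+h_{j+k})_{0\le j,k\le n}}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The matrix $\HH$ is linear in $\psi$ and does not depend on $\eps$, so a single operator describes all energies. The theorem does not reduce $\Omega$ to classical special functions in general, nor do we derive from it the behavior of $N$ at low energy, except in Corollary \ref{cauchy}.
\end{remark}

Section \ref{cons} presents some consequences of the theorem. Section \ref{prel} contains the facts on Hankel matrices and Riccati processes that we need. The theorem is proved in Section \ref{pfmain} and its consequences in Section \ref{pfcor}.

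\section{Some consequences of Theorem \ref{main}}\label{cons}

Formula \eqref{defW} turns questions about the random spectrum of $\mathcal G$ into questions about the deterministic spectrum of $\HH$. We begin with regularity. The next result asks for no smoothness of $\Pi$ and for no moments.

\begin{corollary}\label{analytic}
Assume that, for some $C,d\ge0$,
\begin{equation}\label{sector}
|\Im\psi(y)|\le C\,\Re\psi(y)+(d+o(1))|y|\qquad\text{as }|y|\to\infty .
\end{equation}
\begin{enumerate}
\item The function $N$ is real analytic on $(d^2/4,\infty)$. If $\E|\xi_1|<\infty$, so is $E\mapsto\gamma(i\sqrt E)$.
\item If $\xi$ has bounded variation, then $\HH$ is bounded, so that $W(\eps)-\eps$ is a convergent power series in $1/\eps$ for large $|\eps|$. If moreover $\xi$ has no drift, then $\HH$ is compact and $W$ is meromorphic on $\C\setminus\{0\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
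Condition \eqref{sector} holds with $d=0$ if $\sigma>0$, if $\xi$ is symmetric, or if $\xi$ is a compound Poisson process. For any process of bounded variation it holds with $d$ the absolute value of the drift. The threshold $d^2/4$ cannot be lowered, since the potential $\xi_t=d\cdot t$ has $N(E)=\pi^{-1}\sqrt{(E-d^2/4)_+}$.
\end{remark}

When $\xi$ is symmetric, $\HH$ is self-adjoint and non-negative. This imposes a rigid shape on $N$ and $\gamma$.

\begin{corollary}\label{sym}
Let $\xi$ be symmetric and not identically zero. Let $\nu$ be the spectral measure of $\HH$ at the vector $h$, which is a finite measure on $[0,\infty)$.
\begin{enumerate}
\item We have $W(\eps)=\eps-\int(\eps+s)^{-1}\nu(ds)$, so that $W$ is analytic on $\C\setminus(-\infty,0]$.
\item For all $E>0$,
\begin{equation}\label{Nsym}
N(E)=\frac{\sqrt E}\pi\Big(1+\int\frac{\nu(ds)}{E+s^2}\Big).
\end{equation}
In particular $N(E)$ exceeds its free value $\sqrt E/\pi$, and $N(E)/\sqrt E$ is completely monotone.
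\item If $\E|\xi_1|<\infty$, then for all $E>0$,
\[
\gamma(i\sqrt E)=h_0-\int\frac{s\,\nu(ds)}{E+s^2}.
\]
In particular the inverse localization length is a strictly increasing and strictly concave function of the energy.
\end{enumerate}
\end{corollary}

As an illustration, let $\xi$ be a Brownian motion with $\sigma=2$. Then $h_0=1/2$, the entries of odd index vanish, and
\[
h_{2n}=\frac2{\pi^2n}\Big(1+\frac13+\dots+\frac1{2n-1}\Big).
\]
In this case it is known that $\Omega(\eps)=\eps K_1(\eps)/K_0(\eps)$, see \cite{CTT11}. Corollary \ref{sym}(1) is then a Stieltjes representation for a quotient of Bessel functions, of the kind used by Grosswald \cite{Gr} for the Student distribution. Comparing \eqref{defW} with the expansion $\Omega(\eps)=\eps+\frac12-\frac1{8\eps}+\cdots$ gives $\sum_{n\ge1}h_n^2=1/8$. This is the known Euler sum $\sum_{n\ge1}n^{-2}(1+\frac13+\dots+\frac1{2n-1})^2=\pi^4/32$.

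So far only the positivity of $\HH$ has been used. Its Hankel structure solves the inverse problem.

\begin{corollary}\label{inverse}
Two symmetric L\'evy processes with the same integrated density of states have the same law.
\end{corollary}

The proof gives a recursive procedure which recovers $h_2,h_4,\dots$ from $N$. In the other direction, a diagonalization of $\HH$ produces a closed formula. The Cauchy process corresponds to the Hilbert matrix.

\begin{corollary}\label{cauchy}
If $\psi(y)=c|y|$ with $c>0$, then for all $E>0$,
\[
N(E)=\frac{\sqrt E}\pi\Big(1+\frac{2c^2}\pi\int_0^\infty\frac{t\sinh\pi t}{(t^2+\frac14)(c^2+4E\cosh^2\pi t)}\,dt\Big).
\]
In particular $N(E)\sim c/(\pi\log(1/E))$ as $E\downarrow0$.
\end{corollary}

Our last consequence concerns Markov additive processes. For these, $\psi(y)$ is a matrix whose Wiener-Hopf factors do not commute, and the product formulas of \cite{PPS,PS} do not carry over even at $\eps=0$. Our proof makes no use of commutativity. Let $(\xi,J)$ be a Markov additive process, where $J$ is an irreducible chain on $\{1,\dots,r\}$, and write
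\[
\E_a\big[e^{iy\xi_t};J_t=a'\big]=\big(e^{-t\psi(y)}\big)_{aa'}.
\]
Then \eqref{defh} defines $r\times r$ matrices $h_n$, and $\HH$ is a block Hankel matrix. Let $\mathbf 1=(1,\dots,1)^T$.

\begin{corollary}\label{map}
For $\eps>0$ the operator $\eps+\HH$ has a bounded inverse. With $m(\eps)=-(\eps+\HH)^{-1}(h_j\mathbf 1)_{j\ge1}$, we have, for $|\Re z|<1/2$,
\[
\big(\E_a[\I_\xi(\eps)^z]\big)_{1\le a\le r}=\eps^{-z}\Big(\mathbf 1+\sum_{j\ge1}m_j(\eps)\Big(-i\tan\frac{\pi z}2\Big)^j\Big).
\]
If $\I_\xi<\infty$ a.s.\ and $z\in i\R$, the right-hand side converges to $(\E_a[\I_\xi^z])_{1\le a\le r}$ as $\eps\downarrow0$.
\end{corollary}

\section{Some results on Hankel matrices and Riccati processes}\label{prel}

In what follows $C$ denotes a constant which may change from line to line. The Hankel matrices that we meet may be unbounded, but only by a logarithmic factor. The first result shows that this causes no ambiguity about their domain.

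\begin{proposition}\label{hankel}
Let $(c_n)_{n\ge2}$ be operators on a finite-dimensional Hilbert space $K$, with $\|c_n\|\le Cn^{-1}\log n$. Let $A=(c_{j+k})_{j,k\ge1}$ act on its maximal domain in $\ell^2\otimes K$.
\begin{enumerate}
\item The operator $A$ is closed and the finitely supported sequences form a core. Its adjoint is the matrix $(c_{j+k}^*)$ on its maximal domain.
\item Let $\Sigma\subset\C$ be a closed set which contains $\langle Aa,a\rangle$ for every finitely supported unit vector $a$. If $\zeta\notin\Sigma$, then $A-\zeta$ has a bounded inverse. Moreover $(A_n-\zeta)^{-1}P_n\to(A-\zeta)^{-1}$ strongly, where $A_n=(c_{j+k})_{j,k\le n}$ and $P_n$ is the projection on the first $n$ coordinates.
\end{enumerate}
\end{proposition}

\begin{proof}
The rows and columns of $A$ are square summable. Hence $A$ is the adjoint of the restriction of $(c^*_{j+k})$ to the finitely supported sequences, and it is closed.

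For $R>0$, put $\chi_j=(1-R^{-1}\log j)_+$. For $j<k$ we have $|\chi_j-\chi_k|\le\log(k/j)/\log k$, as one checks according to the position of $R$ relative to $\log j$ and $\log k$. Also $\log(j+k)\le2\log k$. Therefore, uniformly in $R$,
\[
\|c_{j+k}\|\,|\chi_j-\chi_k|\le C\,\frac{|\log(j/k)|}{j+k}\le C\,\frac{(j/k)^{1/4}+(k/j)^{1/4}}{j+k}.
\]
The last matrix is bounded on $\ell^2$, by the Schur test with the weights $k^{-1/2}$. Since $\chi_j-\chi_k\to0$ as $R\to\infty$, dominated convergence gives $A\chi a-\chi Aa\to0$ for every $a$ in the domain of $A$. Thus $\chi a\to a$ in the graph norm, and the finitely supported sequences form a core. The adjoint of $A$ is then the adjoint of its restriction to this core, which proves (1).

Let $\delta>0$ be the distance from $\zeta$ to $\Sigma$. Then $\|(A-\zeta)a\|\ge\delta\|a\|$ and $\|(A^*-\bar\zeta)a\|\ge\delta\|a\|$ for finitely supported $a$. By (1) these bounds hold on the whole domains, so $A-\zeta$ is invertible. In the same way $\|(A_n-\zeta)^{-1}\|\le1/\delta$. If $a$ is finitely supported, then $(A_n-\zeta)^{-1}P_n(A-\zeta)a=a$ for all large $n$. The vectors $(A-\zeta)a$ are dense, and the strong convergence follows.
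\end{proof}

For the rest of this section we fix $\eps>0$. If $(\hat u,\hat v)$ is the solution of \eqref{sys} which starts from $(1,e^x)$, then $X_t=\xi_t+\log(\hat v_t/\hat u_t)$ satisfies
\begin{equation}\label{ric}
X_t=x+\xi_t-2\eps\int_0^t\sinh X_s\,ds .
\end{equation}
We call $e^X/\eps$ the Riccati process. At $\eps=0$ its equation becomes that of the generalized Ornstein-Uhlenbeck process of \cite{CPY,PPS}. The link between its stationary law and \eqref{defI} is classical. We include a proof because we assume no moments. Let $L$ be the integro-differential generator of $\xi$, applied to bounded functions with two bounded continuous derivatives.

\begin{proposition}\label{riccati}
The variable $Y=\log(\eps\I_\xi(\eps))$ is finite, and $\E[e^{s|Y|}]<\infty$ for all $s<1$. Its law is the unique stationary law of \eqref{ric}. If $f$ is of class $C^2$ and $f$, $f''$ and $f'(x)\cosh x$ are bounded, then
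\begin{equation}\label{stat}
\E[Lf(Y)]=2\eps\,\E[f'(Y)\sinh Y].
\end{equation}
\end{proposition}

\begin{proof}
Since $u\tilde v-\tilde uv=1$, we have for $t>0$
\[
\Big(\frac{\tilde u}u\Big)'=\frac{\eps e^{\xi}}{u^2},\qquad
\Big(\frac{\tilde v}v\Big)'=-\frac{\eps e^{-\xi}}{v^2},\qquad
\frac{\tilde v}v-\frac{\tilde u}u=\frac1{uv}.
\]
Moreover $(uv)'\ge2\eps uv$, so $uv\to\infty$. It follows that
\begin{equation}\label{squeeze}
\tilde u_t/u_t\uparrow e^Y\quad\text{and}\quad\tilde v_t/v_t\downarrow e^Y\qquad\text{as }t\to\infty .
\end{equation}
Let $\tau=1\wedge\inf\{t:|\xi_t|>1\}$. Then $u_\tau,\tilde v_\tau\le\cosh(e\eps)$ and $\tilde u_\tau,v_\tau\ge\eps\tau/e$, so \eqref{squeeze} gives $e^{|Y|}\le C/\tau$. As $\P(\tau\le t)=O(t)$, the moment bound follows.

By \eqref{squeeze}, $(U,V)=e^Y(u,v)-(\tilde u,\tilde v)$ is, up to a positive factor, the only solution of \eqref{sys} with $U>0>V$ on $[0,\infty)$. Let $Y_t$ be the variable $Y$ computed from the path $\xi_{t+\cdot}-\xi_t$. It has the law of $Y$ and is independent of $(\xi_s)_{s\le t}$. The pair $(e^{-\xi_t}U_{t+\cdot},V_{t+\cdot})$ solves \eqref{sys} for this path, whence $e^{Y_t}=-e^{-\xi_t}U_t/V_t$. Differentiating $\log(-U/V)$, we get
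\[
Y_t=Y_0-\xi_t+2\eps\int_0^t\sinh Y_s\,ds .
\]
Thus, for fixed $t$, the process $(Y_{(t-s)-})_{0\le s<t}$ solves \eqref{ric} with initial value $Y_t$ and driving process $\xi_t-\xi_{(t-s)-}$. The driving process has the law of $\xi$ and is independent of $Y_t$. Hence the law of $Y$ is stationary. It is the only one, because two solutions of \eqref{ric} with the same $\xi$ satisfy $|X_t-X_t'|\le e^{-2\eps t}|X_0-X_0'|$. Finally, \eqref{stat} is the expectation of It\^o's formula for a stationary solution.
\end{proof}

We next compute the growth of $T_n(\eps)$. To treat all L\'evy processes at once, we subtract a subordinator which does not depend on $\eps$. Put
\[
F(x)=\log\cosh\frac x2,\qquad S_t=\frac{\sigma^2t}8+\sum_{s\le t}F(\Delta\xi_s),
\]
so that $\E[S_1]=h_0$. Put also
\[
D(x,z)=F(x+z)-F(x)-F(z),\qquad G(x)=\big(LD(x,\cdot)\big)(0).
\]
As $|F'|\le1/2$ and $F(0)=0$, we have $|D(x,z)|\le|x|\wedge|z|$. Since $F''$ is bounded, it follows that $|G(x)|\le C(1+|x|)$.

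\begin{proposition}\label{growth}
For each entry $T_n^{jk}$ of $T_n(\eps)$, almost surely,
\[
\lim_{n\to\infty}\frac1n\big(\log T_n^{jk}-S_n\big)=\eps+\E[G(Y)].
\]
If $\E|\xi_1|<\infty$, then $\E[\log\|T_1(\eps)\|]<\infty$.
\end{proposition}

\begin{proof}
Let $X$ be a stationary solution of \eqref{ric} with $X_0$ independent of $\xi$. It is ergodic, because the stationary law is unique. Put $(p_t,q_t)^T=T_t(\eps)(1,e^{X_0})^T$ and $\rho_t=\log(p_t+q_t)$. We have $q/p=e^X$ and $(\log pq)'=2\eps\cosh X$. As $p+q=2\sqrt{pq}\cosh(X/2)$, this gives
\[
\rho_t-\rho_0=F(X_t)-F(X_0)+\eps\int_0^t\cosh X_s\,ds .
\]
We apply It\^o's formula to $F(X_t)$ and use $2F'(x)\sinh x=\cosh x-1$. The result is
\begin{equation}\label{rho}
\rho_t-\rho_0=S_t+\eps t+\int_0^tG(X_s)\,ds+M_t,
\end{equation}
where
\[
M_t=\sigma\int_0^tF'(X_s)\,dB_s+\int_0^t\!\!\int_\R D(X_{s-},z)\,\widetilde{\mathcal N}(ds,dz).
\]
Here $B$ is the Brownian part of $\xi$ and $\widetilde{\mathcal N}$ is its compensated jump measure. The bound on $D$ and $\E[Y^2]<\infty$ show that $M$ is a square integrable martingale with stationary increments. Hence $M_n/n\to0$ a.s., and the ergodic theorem gives $(\rho_n-S_n)/n\to\eps+\E[G(Y)]$.

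The entries of $T_1$ are positive and those of $T_nT_1^{-1}$ are non-negative. So, for $n\ge1$, each column of $T_n$ lies between two positive multiples of $(p_n,q_n)^T$, with factors independent of $n$. Both $\log p_n$ and $\log q_n$ differ from $\rho_n$ by at most $|X_n|+\log2$, which is $o(n)$ a.s. This proves the first claim. The second follows from \eqref{rho} and $0\le\log\|T_1\|\le\rho_1+|X_0|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

We first record how $L$ acts on functions which may have different limits at $\pm\infty$.

\begin{lemma}\label{fourier}
Let $a$ be a Schwartz function and put $f(x)=\pv\int a(y)e^{ixy}\frac{dy}{iy}$. Then $f$ is bounded, $f'(x)=\int a(y)e^{ixy}dy$, and for every real random variable $Z$,
\[
\E[Lf(Z)]=-\pv\int_\R a(y)\psi(y)\,\E[e^{iyZ}]\,\frac{dy}{iy}.
\]
In particular this principal value exists.
\end{lemma}

\begin{proof}
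Let $f_\delta$ be the integral defining $f$, restricted to $|y|>\delta$. For $f_\delta$ the identity holds, with the integral restricted in the same way, by Fubini's theorem. The function $(a(y)-a(0)\mathbb I_{\{|y|<1\}})/y$ is integrable. Moreover
\[
\int_{\delta<|y|<1}e^{ixy}\frac{dy}{iy}=2\int_\delta^1\frac{\sin xy}y\,dy
\]
is bounded in $(x,\delta)$ and converges as $\delta\downarrow0$. Hence $f_\delta$, $f_\delta'$ and $f_\delta''$ are uniformly bounded and converge pointwise to $f$, $f'$ and $f''$. So $Lf_\delta\to Lf$ pointwise and boundedly, and the lemma follows.
\end{proof}

\subsection{The operator $\HH$}
Taking $Z=0$ and $a(y)=\kappa(y)/\sinh\pi y$ in Lemma \ref{fourier} shows that $h_1$ exists. Next, $1-\kappa^2=2\kappa/\sinh\pi y$ and $d\kappa=\frac\pi2(1-\kappa^2)dy$, so that
\begin{equation}\label{change}
w(y)\,dy=\frac{\psi(y)}{2\pi y}\,\frac{d\kappa}\kappa .
\end{equation}
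We have $|\psi(y)|\le C(1+y^2)$ and $\frac2\pi|\kappa|\le|y|\le\frac1\pi\log\frac2{1-|\kappa|}$. Hence, for $n\ge2$,
\begin{equation}\label{bound}
\int_\R|\kappa|^n|w|\,dy\le C\int_0^1\kappa^{n-2}\log\frac2{1-\kappa}\,d\kappa\le C\,\frac{\log n}n .
\end{equation}
If $a$ is finitely supported and $P_a(\kappa)=\sum_{j\ge1}a_j\kappa^j$, then
\begin{equation}\label{form}
\langle\HH a,a\rangle=\int_\R|P_a(\kappa(y))|^2w(y)\,dy .
\end{equation}
Since $\Re w\ge0$, Proposition \ref{hankel} applies with $\Sigma=\{\Re\zeta\ge0\}$. Thus $\eps+\HH$ is invertible for $\Re\eps>0$, with an inverse of norm at most $1/\Re\eps$. The function $W$ is analytic in this half-plane, and $|W(\eps)-\eps|\le\|h\|^2/\Re\eps$.

\subsection{The law of $\I_\xi(\eps)$}\label{pflaw}
Fix $\eps>0$ and put $\phi(y)=\E[e^{iyY}]$. By Proposition \ref{riccati}, $\phi$ is analytic and bounded in the strip $|\Im y|<1/2$, which $\kappa$ maps conformally onto the unit disc. A bounded analytic function in the disc has square summable Taylor coefficients. Hence, in the strip,
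\begin{equation}\label{taylor}
\phi(y)=\sum_{k\ge0}m_k\kappa(y)^k,\qquad m_0=1,\quad m=(m_k)_{k\ge1}\in\ell^2 .
\end{equation}
We must show that $m=m(\eps)$. We use the classical integral
\begin{equation}\label{tanh}
\int_\R\frac{\sin yx}{\sinh x}\,dx=\pi\kappa(y),\qquad y\in\R .
\end{equation}
Fix $y\in\R$. The function $x\mapsto(e^{iyx}-1)/(2\sinh x)$ is a Schwartz function. By \eqref{tanh} it equals $\int a(\eta)e^{ix\eta}d\eta$, where
\[
a(\eta)=\frac i4\big(\kappa(y-\eta)+\kappa(\eta)\big)
=\frac i4\,\frac{\kappa(y)(1-\kappa(\eta)^2)}{1-\kappa(y)\kappa(\eta)}
=\frac i{2\sinh\pi\eta}\,\frac{\kappa(y)\kappa(\eta)}{1-\kappa(y)\kappa(\eta)} .
\]
The second equality is the addition formula for $\tanh$. Let $f$ be the function associated with $a$ in Lemma \ref{fourier}. Then $2f'(x)\sinh x=e^{iyx}-1$, and \eqref{stat} becomes
\begin{equation}\label{inteq}
\eps\big(\phi(y)-1\big)=-\pv\int_\R\frac{\kappa(y)\kappa(\eta)}{1-\kappa(y)\kappa(\eta)}\,w(\eta)\phi(\eta)\,d\eta .
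\end{equation}
The integrand is $\sum_{j\ge1}\sum_{k\ge0}\kappa(y)^j\kappa(\eta)^{j+k}w(\eta)m_k$. Once the term $(j,k)=(1,0)$ is set aside, this series is absolutely integrable, by \eqref{bound}, $|\kappa(y)|<1$ and $m\in\ell^2$. We may therefore integrate term by term. Identifying the coefficients of $\kappa(y)^j$, we obtain
\[
\eps m_j=-h_j-\sum_{k\ge1}h_{j+k}m_k,\qquad j\ge1 .
\]
So $m$ belongs to the domain of $\HH$ and $(\eps+\HH)m=-h$, that is, $m=m(\eps)$. Formula \eqref{law} is \eqref{taylor} at $y=-iz$.

\subsection{The density of states and the Lyapunov exponent}
We first identify the limit in Proposition \ref{growth}. By \eqref{tanh}, $F'(x)=\int\frac{\sin xy}{2\sinh\pi y}dy$, and so
\[
\frac{\partial}{\partial z}D(x,z)=\int_\R\frac{e^{ixy}-1}{2i\sinh\pi y}\,e^{izy}\,dy .
\]
As $L$ vanishes on constants, Lemma \ref{fourier} with $Z=0$ gives
\[
G(x)=\pv\int_\R(e^{ixy}-1)w(y)\,dy=\frac{2ix}\pi h_1+\int_\R\Big(e^{ixy}-1-\frac{2ix}\pi\kappa(y)\Big)w(y)\,dy .
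\]
The last integrand is bounded by $C(1+x^2)y^2|w(y)|$, and $y^2|w(y)|$ is integrable. By Fubini's theorem, \eqref{taylor} and \eqref{bound},
\begin{equation}\label{EG}
\eps+\E[G(Y)]=\eps+\pv\int_\R(\phi(y)-1)w(y)\,dy=\eps+\sum_{j\ge1}h_jm_j(\eps)=W(\eps).
\end{equation}

Now let $\eps$ vary and put $\lambda=\eps^2$. The function $\lambda\mapsto u_n$ is entire of order at most $1/2$ and equals $1$ at $0$. Its zeros are simple, and they are the negatives of the eigenvalues of our regular Sturm-Liouville problem on $[0,n]$. Let $N_n$ be $n^{-1}$ times the counting measure of these eigenvalues. Hadamard's theorem gives, for $\Re\eps>0$,
\begin{equation}\label{had}
\frac1n\log\frac{T_n^{11}(\eps)}{T_n^{11}(1)}=\int\log\frac{E+\eps^2}{E+1}\,N_n(dE).
\end{equation}
By Proposition \ref{growth} and \eqref{EG}, almost surely the left-hand side converges to $W(\eps)-W(1)$ for every rational $\eps>0$. The choice $\eps=2$ shows that the measures $N_n(dE)/(1+E)$ have bounded mass. Write a weak limit point of these measures on $[0,\infty]$ as $N(dE)/(1+E)+\beta\delta_\infty$. The function $(1+E)\log\frac{E+\eps^2}{E+1}$ is continuous on $[0,\infty]$, so
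\begin{equation}\label{thouless}
W(\eps)-W(1)=\beta(\eps^2-1)+\int_{[0,\infty)}\log\frac{E+\eps^2}{E+1}\,N(dE).
\end{equation}
This holds for rational $\eps>0$, and hence for $\Re\eps>0$ by analyticity. Since $W(\eps)\sim\eps$ as $\eps\to+\infty$, we have $\beta=0$. We take imaginary parts in \eqref{thouless} at $\eps=\eta+i\sqrt E$ and let $\eta\downarrow0$. This gives \eqref{ids} for $N(E)=N([0,E])$ whenever $E$ is not an atom. In particular the limit point is unique and deterministic, which proves (2).

It follows that \eqref{had} converges to $W(\eps)-W(1)$ in the whole half-plane $\Re\eps>0$. The functions $\tilde v_n$, $v_n/\eps$ and $\tilde u_n/\eps$ are also entire in $\lambda$, of order at most $1/2$ and positive at $0$. Their zeros are negative, since they correspond to the other choices of Dirichlet and Neumann conditions. So the same argument applies to the other entries of $T_n$. Together with Proposition \ref{growth} at $\eps=1$, this yields
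\[
\lim_{n\to\infty}\frac1n\big(\log\|T_n(\eps)\|-S_n\big)=\Re W(\eps),\qquad\Re\eps>0 .
\]
As $S_n/n\to h_0\in[0,\infty]$, we get $\gamma(\eps)=h_0+\Re W(\eps)$.

Assume that $h_0<\infty$. Since $\det T_n=1$, the non-constant harmonic function $\Re\Omega=\gamma$ is non-negative, hence positive. Now $\Omega(\eps)=\eps+h_0-h^T(\eps+\HH)^{-1}h$ is the Schur complement of the block $\eps+\HH$ in $\eps+(h_{j+k})_{j,k\ge0}$. As it does not vanish, the first equality in \eqref{omega} follows. The ratio of determinants is the reciprocal of the same Schur complement for the finite sections. The second equality is therefore a consequence of Proposition \ref{hankel}(2). \qed

\section{Proof of the corollaries}\label{pfcor}

The next lemma allows us to reach the imaginary axis. Its proof is the subharmonicity argument of Craig and Simon \cite{CS}.

\begin{lemma}\label{axis}
Suppose that $W$ extends analytically to a neighborhood of $ik$, where $k>0$. Then $N(k^2)=\pi^{-1}\Im W(ik)$. If $\E|\xi_1|<\infty$, then also $\gamma(ik)=h_0+\Re W(ik)$.
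\end{lemma}

\begin{proof}
Near $k^2$, the monotone function $N$ agrees on a dense set with the continuous function $\pi^{-1}\Im W(i\sqrt E)$. This gives the first claim.

Let $\E|\xi_1|<\infty$. The matrix $T_n(\eps)$ is a product of $n$ independent copies of $T_1(\eps)$. Its entries are power series in $\eps$ with non-negative coefficients, so $\|T_1(\eps)\|\le\|T_1(R)\|$ for $|\eps|\le R$. By Proposition \ref{growth} and the subadditive ergodic theorem, $\gamma(\eps)$ exists for each $\eps\in\C$. It is the decreasing limit of the continuous subharmonic functions $2^{-l}\E[\log\|T_{2^l}(\eps)\|]\ge0$. So $\gamma$ is subharmonic, and $\gamma(ik)$ is the limit of its averages over small discs centered at $ik$. Complex conjugation and conjugation by ${\rm diag}(1,-1)$ show that $\gamma(-\bar\eps)=\gamma(\eps)$. These averages are therefore averages of $h_0+\Re W$ over right half-discs, and the second claim follows.
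\end{proof}

\subsection{Corollary \ref{analytic}}
Let $k>d/2$ and choose $d'\in(d,2k)$. Take $R$ so large that $|\Im\psi(y)|\le C\,\Re\psi(y)+d'|y|$ for $|y|\ge R$. Write $\HH=\HH_1+\HH_2$, where $w$ is restricted to $|y|<R$ in $\HH_1$ and to $|y|\ge R$ in $\HH_2$. The entries of $\HH_1$ decay exponentially, so $\HH_1$ is compact. The Fej\'er-Riesz inequality, applied to the polynomial $P_a(\kappa)/\kappa$, gives
\begin{equation}\label{FR}
\int_{-1}^1|P_a(\kappa)|^2\frac{d\kappa}{|\kappa|}\le\int_{-1}^1\Big|\frac{P_a(\kappa)}\kappa\Big|^2d\kappa\le\pi\|a\|^2 .
\end{equation}
By \eqref{change}, \eqref{form} and \eqref{FR}, Proposition \ref{hankel} applies to $\HH_2$ with
\[
\Sigma=\{\zeta:\ \Re\zeta\ge0,\ |\Im\zeta|\le C\,\Re\zeta+d'/2\}.
\]
Hence $(\eps+\HH_2)^{-1}$ is analytic on the connected open set $\C\setminus(-\Sigma)$, which contains $ik$ and the half-plane $\Re\eps>0$. On this set,
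\[
\eps+\HH=\big(1+\HH_1(\eps+\HH_2)^{-1}\big)(\eps+\HH_2).
\]
By the analytic Fredholm theorem, $(\eps+\HH)^{-1}$, and with it $W$, is meromorphic there. On the other hand, \eqref{thouless} shows that $|W(\eta+ik)|=O(\log(1/\eta))$ as $\eta\downarrow0$. So $ik$ is not a pole, and (1) follows from Lemma \ref{axis}.

If $\xi$ has bounded variation and drift $\delta$, then $\psi(y)=-i\delta y+o(|y|)$. By \eqref{FR},
\[
|\langle\HH_2a,a\rangle|\le\tfrac12\|a\|^2\sup_{|y|\ge R}|\psi(y)/y| .
\]
So $\HH_2$ is bounded. If $\delta=0$, its norm tends to $0$ as $R\to\infty$, and $\HH$ is compact. This proves (2).

\subsection{Corollary \ref{sym}}
Here $w$ is even and non-negative. So $h_n=0$ for odd $n$ and $h_n>0$ for even $n$. By Proposition \ref{hankel} and \eqref{form}, $\HH$ is self-adjoint and non-negative. Since $h$ is real, (1) is the spectral theorem applied to \eqref{defW}. The formulas in (2) and (3) follow from Lemma \ref{axis}, by taking imaginary and real parts at $\eps=i\sqrt E$. Finally $(\HH h)_2=\sum_kh_{k+2}h_k>0$, so $\nu$ charges $(0,\infty)$ and the inequalities are strict.

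\subsection{Corollary \ref{inverse}}
We use the rank one identity of G\'erard and Grellier \cite{GG}, and the recursion that G\'erard and Pushnitski \cite{GP} derived from it for bounded matrices. See \cite{PT} for related results on unbounded Hankel operators.

Put $\alpha_n=h_{2n}$ for $n\ge1$, and $A_p=(\alpha_{j+k+p})_{j,k\ge1}$ for $p\ge-1$. The numbers $\alpha_1,\alpha_2,\dots$ are the moments of a finite measure on $[0,1]$, namely the image of $\kappa^2w\,dy$ under $\kappa^2$. They determine this measure, and hence $\psi$. It is therefore enough to show that $N$ determines them.

By Proposition \ref{hankel}, each $A_p$ is self-adjoint and non-negative. Let $e_1=(1,0,\dots)$ and $\beta_p=A_pe_1$, and let $\varrho_p$ be the spectral measure of $A_p$ at $e_1$. We have $(A_{p+1}a)_j=(A_pa)_{j+1}$. So $A_p$ and $A_{p+1}$ have the same domain, on which $\|A_pa\|^2=\|A_{p+1}a\|^2+|\langle a,\beta_p\rangle|^2$. In other words,
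\begin{equation}\label{rankone}
A_p^2=A_{p+1}^2+\langle\cdot,\beta_p\rangle\beta_p .
\end{equation}

The restriction of $\HH$ to the even coordinates is $A_0$, and $h$ corresponds to $\beta_{-1}$. By \eqref{Nsym}, $N$ determines $g(\lambda)=\langle(A_0^2+\lambda)^{-1}\beta_{-1},\beta_{-1}\rangle$ for $\lambda>0$. By \eqref{rankone} with $p=-1$ and the resolvent identity,
\[
\int\frac{s^2\varrho_{-1}(ds)}{s^2+\lambda}=\frac{g(\lambda)}{1+g(\lambda)} .
\]
This determines the probability measure $\varrho_{-1}$ on $[0,\infty)$. In the same way, \eqref{rankone} gives for every $p\ge-1$
\[
\int\frac{\varrho_{p+1}(ds)}{s^2+\lambda}=\int\frac{\varrho_p(ds)}{s^2+\lambda}
+\Big(\int\frac{s\,\varrho_p(ds)}{s^2+\lambda}\Big)^2\Big/\int\frac{\lambda\,\varrho_p(ds)}{s^2+\lambda}.
\]
Thus $\varrho_p$ determines $\varrho_{p+1}$. As $\alpha_{p+2}=\int s\,\varrho_p(ds)$, the proof is complete.

\subsection{Corollary \ref{cauchy}}
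By \eqref{change}, $h_{2n}=c/(2\pi n)$. On the even coordinates we thus have $\HH=\frac c{2\pi}A$ and $h=\frac c{2\pi}\beta$, where $A=(\frac1{j+k})_{j,k\ge1}$ and $\beta=(\frac1j)_{j\ge1}$.

The matrix $A$ was diagonalized by Rosenblum \cite{Ro}, and we use the form of the result given in \cite{KS}. Let
\[
\varrho(dt)=2\pi t\,(t^2+\tfrac14)\frac{\sinh\pi t}{\cosh^2\pi t}\,dt,\qquad t>0,
\]
and define the continuous dual Hahn polynomials by $Q_1=1$ and
\[
(t^2+\tfrac14)Q_j=-j(j+1)Q_{j+1}+2j^2Q_j-j(j-1)Q_{j-1}.
\]
Then $a\mapsto\hat a=\sum_ja_jQ_j$ is a unitary map from $\ell^2$ onto $L^2(\varrho)$, and it transforms $A$ into the multiplication by $\pi/\cosh\pi t$.

The recurrence gives $\int(t^2+\frac14)\hat\beta\,Q_j\,d\varrho=\delta_{j1}=\int Q_j\,d\varrho$ for all $j\ge1$. So the signed measure $((t^2+\frac14)\hat\beta-1)\,d\varrho$ on $(0,\infty)$ annihilates all polynomials in $t^2$. It has a finite exponential moment, so it vanishes. Hence $\hat\beta=1/(t^2+\frac14)$, and $\nu$ is the image of
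\[
\frac{c^2}{2\pi}\,\frac{t\sinh\pi t}{(t^2+\frac14)\cosh^2\pi t}\,dt\qquad\text{under}\qquad t\mapsto\frac c{2\cosh\pi t}.
\]
Inserting this in \eqref{Nsym} gives the formula. With $r=2\sqrt E\cosh(\pi t)/c$, it reads
\[
N(E)=\frac{\sqrt E}\pi+\frac c{\pi^3}\int_{2\sqrt E/c}^\infty\frac t{t^2+\frac14}\,\frac{dr}{1+r^2}.
\]
As $E\downarrow0$, the range $r<E^{1/4}$ contributes $O(E^{1/4})$. On the remaining range, $t/\log(1/E)$ is bounded away from $0$ and tends to $1/(2\pi)$ for each fixed $r$. Dominated convergence gives the asymptotic behavior.

\subsection{Corollary \ref{map}}
We follow the proof of Theorem \ref{main}(1). Let $(\pi_a)$ be the stationary law of $J$, and give $\C^r$ the scalar product of $\ell^2(\pi)$. The entries of $e^{-t\psi(y)}$ are bounded in modulus by the transition probabilities of $J$. So $e^{-t\psi(y)}$ is a contraction, and $\Re\langle\psi(y)x,x\rangle\ge0$ for all $x\in\C^r$. The bound \eqref{bound} is unchanged, and \eqref{form} becomes $\langle\HH a,a\rangle=\int\langle wP_a,P_a\rangle\,dy$. By Proposition \ref{hankel}, $\eps+\HH$ is invertible.

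Let $L_{aa'}$ be the operator with symbol $-\psi_{aa'}$. It is the sum of a L\'evy generator and the convolution by a finite signed measure. The proof of Lemma \ref{fourier} applies to it without change, and in particular $h_1$ exists.

The pathwise statements in the proof of Proposition \ref{riccati} hold for every c\`adl\`ag path, and we still have $\P_a(\tau\le t)=O(t)$. Under $\P_\pi$, the reversed process $(\xi_t-\xi_{(t-s)-},J_{(t-s)-})$ is Markov additive with exponent $(\pi_{a'}\psi_{a'a}/\pi_a)_{a,a'}$, see \cite[Chapter XI]{As}. Given $J_t$, it is independent of $Y_t$. We apply It\^o's formula to $f(Y_{(t-s)-})\mathbb I_{\{J_{(t-s)-}=a\}}$, take expectations and divide by $\pi_a$. In place of \eqref{stat}, this gives
\[
\sum_{a'}\E_{a'}[L_{aa'}f(Y)]=2\eps\,\E_a[f'(Y)\sinh Y].
\]
Hence the column vector $\phi(y)=(\E_a[e^{iyY}])_a$ satisfies \eqref{taylor} and \eqref{inteq}, with $m_0=\mathbf 1$ and with $\phi(y)-\mathbf 1$ on the left of \eqref{inteq}. As in Section \ref{pflaw}, we conclude that $(\eps+\HH)m=-(h_j\mathbf 1)_{j\ge1}$. The last claim holds because $\I_\xi(\eps)\uparrow\I_\xi$ as $\eps\downarrow0$.

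\end{document}
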